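\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Magnetoresistance of conductors with voids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the effective resistance of a three-dimensional conductor
that contains insulating voids and is placed in a strong magnetic
field. Calculations for isolated voids, dating from 1976, predict that
it grows linearly with the field. Does the growth persist at a fixed
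concentration, where the long wakes of different voids overlap? For
stationary ergodic arrays of smooth convex voids we find the strong
field limit exactly: it is the resistance of what is left after every
field line that meets a void is deleted. In particular, a mixing random
array has unbounded resistance in all directions, however dilute it is.
We then prove the linear law, for currents of every direction, in the
random checkerboard with a small fixed concentration of voids and the
field along a lattice axis. The proofs combine a capacity estimate at
the outline of a void, boundary layer test fields, and planar
percolation.
\end{abstract}

\maketitle

\section{Introduction}

In the free electron model, a steady current $j$ in a metal exposed to
a uniform magnetic field is related to the electric field $E$ by
\begin{equation}\label{1.1}
E=\rho j:=j+\beta\, e\times j,\qquad \dv j=0,\qquad \curl E=0 .
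\end{equation}
Here $e=e_3$ is the direction of the magnetic field, which we call
vertical. The Hall parameter $\beta\ge0$ is proportional to the strength
of the field, and the resistivity at zero field is normalized to one.
We impose \eqref{1.1} in $D=\R^3\setminus V$, where the closed set $V$
is the union of the voids, and we let no current enter $V$.

The medium is assumed to be stationary and ergodic. That is, a lattice
$\Lambda\subset\R^3$ with a fundamental cell $Q$ of unit volume acts
ergodically on a probability space by measure preserving maps $\tau_z$,
and $1_V$ satisfies
\[
f(x+z,\omega)=f(x,\tau_z\omega),\qquad z\in\Lambda .
\]
Functions with this property are called stationary, and for them we
write
\[
\av f=\E\int_Q f\,dx,\qquad \|f\|^2=\av{|f|^2}.
\]
This covers periodic media, lattice models and mixing point processes.

Let $\J$ be the Hilbert space of stationary vector fields $k$ with
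$\|k\|<\infty$ that are divergence free in $\R^3$ and vanish a.e.\ in
$V$. Let $\J_0$ consist of those with $\av k=0$. If $\xi\in\R^3$ is the
mean of some element of $\J$, the Lax--Milgram lemma gives a unique
$j\in\J$ such that
\begin{equation}\label{1.2}
\av j=\xi,\qquad \av{\rho j\cdot k}=0\quad\text{for all }k\in\J_0 .
\end{equation}
This is the cell problem for \eqref{1.1}, written in terms of the
current; see \cite{JKO,Mil} for the underlying homogenization theory.
The effective resistance is the dissipated power
\[
R_\beta(\xi)=\|j\|^2 .
\]
We put $R_\beta(\xi)=\infty$ if no element of $\J$ has mean $\xi$.

Without voids, $R_\beta(\xi)=|\xi|^2$ for all $\beta$. More refined
theories of homogeneous simple metals also predict a resistance that
stays bounded as the field grows \cite{LAK}. Measurements going back to
Kapitza \cite{Kap} often show linear growth instead, and inhomogeneity
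is one of the classical explanations \cite{Her,PL}. For voids it was
proposed by Sampsell and Garland \cite{SG} and by Stroud and Pan
\cite{SP}. They computed the current around an isolated void and found,
to first order in the concentration, a resistance linear in $\beta$.
The effect of artificially introduced voids was then examined
experimentally \cite{BDKW}.

The disturbance caused by one void extends along the field over about
$\beta$ times its size. At any fixed concentration the disturbances
therefore overlap when $\beta$ is large, and the dilute calculation no
longer applies. Overlap can matter: for weakly inhomogeneous
conductors, Dreizin and Dykhne \cite{DD} argued that it turns Herring's
linear law \cite{Her} into $\beta^{2/3}$. For voids at fixed
concentration one has effective medium approximations \cite{BSt}. For
periodic arrays there are also the computations of Bergman and
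Strelniker \cite{BS}, which show a strong dependence on the direction
of the field. Rigorous work on the Hall effect in composites includes
the weak field theory \cite{BM1}, strong field bounds for columnar
media \cite{BM2}, and comparison results for the dissipated energy
\cite{BP}. To our knowledge, the growth of $R_\beta$ has not been
established for a three-dimensional random array of voids. The
elementary bounds
\[
R_0(\xi)\le R_\beta(\xi)\le(1+\beta^2)R_0(\xi)
\]
leave room for anything between saturation and quadratic growth.

\begin{definition}
The medium {\it saturates} in the direction $\xi$ if
$\sup_\beta R_\beta(\xi)<\infty$. It has {\it linear magnetoresistance}
if there is $C$ such that
\begin{equation}\label{1.3}
C^{-1}\beta|\xi|^2\le R_\beta(\xi)\le C\beta|\xi|^2
\qquad\text{for all }\xi\in\R^3,\ \beta\ge2 .
\end{equation}
\end{definition}

Our first result, Theorem \ref{T3.1}, decides the question of
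saturation for all arrays of disjoint smooth convex voids. As
$\beta\to\infty$, each void acts like the infinite vertical cylinder
through it. Thus the longitudinal resistance $R_\beta(e)$ tends to the
reciprocal of the fraction of field lines that miss all voids. If this
fraction is zero, the medium saturates in no direction. That a large
skew-symmetric term leaves only invariant states is a familiar
principle in problems with strong advection (see, e.g., \cite{BHN}).
Here the invariant states are the Taylor columns of rotating fluids
\cite{Gre}, which are known to be singular on the cylinder
circumscribing a sphere \cite{Ste}. We show that a column of finite
energy has no flux through such a cylinder, for any smooth convex body,
and we combine this with a mass transport argument.

Our second result, Theorem \ref{T4.1}, concerns the rate. We prove
\eqref{1.3} when the voids are unit cubes of the lattice $\Z^3$, chosen
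independently with a small fixed probability. The linear lower bound on
the longitudinal resistance holds at every concentration. As in the
variational approach to non-symmetric problems \cite{CG,FP}, we use
pairs of test potentials and test currents. Their essential parts lie
in sheets of thickness $1/\beta$.

We stress that the linear law is proved only for this lattice model,
with the field along an axis. For smooth voids, and in particular for
the spheres of \cite{SP}, we obtain the limit of $R_\beta$ but not the
rate of divergence.

Section 2 collects what we need about stationary currents. Section 3
characterizes the saturating media, and Section 4 proves the linear
law. We write $x=(x',x_3)$, and a prime always marks the horizontal
part of a vector or the horizontal projection of a set.

\section{Stationary Currents}

We will use two standard facts. The first is Weyl's decomposition
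\cite[Chapter 7]{JKO}; a lattice action reduces to the case treated
there by suspension. If $k$ and $G$ are stationary and square
integrable, with $\dv k=0$ and $\curl G=0$ in $\R^3$, then
\begin{equation}\label{2.1}
\av{k\cdot G}=\av k\cdot\av G .
\end{equation}
Also, $\av{\nabla\phi}=0$ if $\phi$ is stationary and
$\|\phi\|+\|\nabla\phi\|<\infty$.

The second is the mass transport principle. If a random function $f$
is nonnegative or satisfies $\E\int_{\R^3}|f|<\infty$, then its
{\it periodization} $F(x,\omega)=\sum_{z\in\Lambda}f(x-z,\tau_z\omega)$
is stationary and
\begin{equation}\label{2.2}
\av F=\E\int_{\R^3}f\,dx .
\end{equation}
This follows by summing over the translates of $Q$.

In the next two lemmas $j$ solves \eqref{1.2}. Note that
$\rho^Tk=k-\beta e\times k$ and $\rho j\cdot j=|j|^2$.

\begin{lemma}\label{L2.1}
There is a vector $\overline E$ such that
$\av{\rho j\cdot k}=\overline E\cdot\av k$ for all $k\in\J$, and
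$R_\beta(\xi)=\overline E\cdot\xi$. Suppose that $k\in\J$ and
\[
\rho^Tk=G+r\quad\text{a.e.\ in }D,
\]
where $G$ is stationary, square integrable and curl free in $\R^3$.
Then
\begin{equation}\label{2.3}
\big|\overline E\cdot\av k-\xi\cdot\av G\big|\le\|1_Dr\|\,R_\beta(\xi)^{1/2}.
\end{equation}
\end{lemma}

{\it Remark.} The vector $\overline E$ is the mean electric field, so
$R_\beta$ is the quadratic form of the effective resistivity tensor.

\begin{proof}
The functional $k\mapsto\av{\rho j\cdot k}$ vanishes on $\J_0$, so it
is a linear function of $\av k$. Taking $k=j$ gives the formula for
$R_\beta$. Since $j$ vanishes in $V$, \eqref{2.1} yields
\[
\overline E\cdot\av k=\av{j\cdot\rho^Tk}=\xi\cdot\av G+\av{j\cdot 1_Dr},
\]
and \eqref{2.3} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{L2.2}
If $k\in\J$ is independent of $x_3$ and $\av k=\xi$, then
$R_\beta(\xi)\le\|k\|^2$ for all $\beta$.
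\end{lemma}

\begin{proof}
For any divergence free field,
\begin{equation}\label{2.4}
\curl(e\times k)=-\partial_3k .
\end{equation}
Hence $e\times k$ is curl free, and \eqref{2.1} gives
$\av{(e\times k)\cdot j}=\av{(e\times k)\cdot(j-k)}=0$. Since
$j-k\in\J_0$, we obtain
$\|j\|^2=\av{\rho j\cdot k}=\av{j\cdot k}\le\|j\|\,\|k\|$.
\end{proof}

The following is a version of the Taylor--Proudman theorem.

\begin{lemma}\label{L2.3}
If $A=\liminf_{\beta\to\infty}R_\beta(\xi)$ is finite, then there is
$j\in\J$ with $\av j=\xi$ and $\|j\|^2\le A$ such that almost surely
$\partial_3j=0$ in $D$.
\end{lemma}

\begin{proof}
Take a weak limit $j\in\J$ of the solutions of \eqref{1.2} along a
sequence that realizes $A$. Then $\av j=\xi$ and $\|j\|^2\le A$.
Dividing \eqref{1.2} by $\beta$, we get $\av{(e\times j)\cdot k}=0$ for
all $k\in\J_0$.

Let $\Phi\in C_c^\infty(\R^3;\R^3)$, and let $g$ be a bounded random
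variable that vanishes unless $\Phi$ is supported in $D$. The
periodization of $g\curl\Phi$ belongs to $\J_0$. So by \eqref{2.2},
\[
\E\Big[g\int(e\times j)\cdot\curl\Phi\,dx\Big]=0 .
\]
Using a countable dense family of $\Phi$ in each rational ball, we see
that almost surely $\curl(e\times j)=0$ in $D$. Now apply \eqref{2.4}.
\end{proof}

\section{The Saturating Media}

In this section $V$ is the union of a stationary, locally finite family
of pairwise disjoint compact convex bodies with $C^3$ boundaries. No
uniform bounds on their sizes, curvatures or distances are assumed.

Let $U$ be the union of all vertical lines that miss $V$, and let
$\vartheta=\av{1_U}$. Define
\[
R_\infty(\xi)=\inf\big\{\|k\|^2:\ k\in\J,\ \av k=\xi,\ \partial_3k=0,\
k=0\text{ a.e.\ outside }U\big\},
\]
with $\inf\emptyset=\infty$. The fields $k'$ and $k_3$ are constrained
independently here. So $R_\infty(\xi',0)$ is the zero field resistance
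of the planar conductor $U'$, and for $\vartheta>0$ the Cauchy--Schwarz
inequality gives
\begin{equation}\label{3.1}
R_\infty(\xi)=R_\infty(\xi',0)+\xi_3^2/\vartheta .
\end{equation}
The optimal vertical part is $k_3=\xi_31_U/\vartheta$.

\begin{theorem}\label{T3.1}
For every $\xi\in\R^3$ we have $R_\beta(\xi)\le R_\infty(\xi)$ and
\[
\lim_{\beta\to\infty}R_\beta(\xi)=R_\infty(\xi).
\]
In particular:

{\rm (i)} If $\vartheta=0$, then $R_\beta(\xi)\to\infty$ for all
$\xi\ne0$.

{\rm (ii)} If $\vartheta>0$, then $R_\beta(e)\to1/\vartheta$, and the
medium saturates in the direction $\xi$ if and only if
$R_\infty(\xi',0)<\infty$.
\end{theorem}

{\it Remarks.} 1. If the voids have bounded diameters and their mutual
distances are bounded below, then $R_\beta$ is finite for each $\beta$.
Indeed, let $b_K$ be the barycenter of the void $K$, and let $\chi_K$
be cutoffs with disjoint supports and uniformly bounded gradients,
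equal to one on $K$. Then
$\xi-\frac12\sum_K\curl(\chi_K\,\xi\times(x-b_K))$ belongs to $\J$ and
has mean $\xi$.

\smallskip
2. Case (i) holds for every nonempty array whose law is invariant and
mixing under all translations, such as a Mat\'ern hard-core process of
balls. The event $\{0\in U\}$ is invariant under vertical translations
and has probability less than one, so it has probability zero.

\smallskip
3. A periodic array is in case (i) whenever $\Lambda'$ is dense in the
plane, which is so for almost every direction of the field. On the
other hand, if $e$ is parallel to a lattice vector and each cell has
one sufficiently small void, then $U'$ is the exterior of a periodic
array of disjoint convex sets. Such a medium saturates in all
directions. This agrees with the anisotropy seen in \cite{BS}.
\smallskip

For a void $K$, let its {\it shadow} $S_K$ be the set of $x\in D$ such
that the downward vertical ray from $x$ meets $V$, and does so first in
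$K$. The theorem rests on a deterministic statement: a limiting current
cannot pass from one shadow to another.

\begin{proposition}\label{P3.2}
Let $j\in L^2_{\rm loc}(\R^3;\R^3)$ be divergence free, with $j=0$
a.e.\ in $V$ and $\partial_3j=0$ in $D$. Then $j1_{S_K}$ is divergence
free in $\R^3$ for every void $K$.
\end{proposition}

\begin{proof}
Let $n$ be the outer unit normal of $\partial K$. The set $\{n_3>0\}$
is the graph of a $C^3$ function $h$ over the interior of $K'$. After a
change on a null set, $j$ is constant on vertical segments in $D$. So
$j(x)=J(x')$ a.e.\ in $S_K$. The void $K$ has positive distance from
the others, so $S_K$ contains a layer above the graph. Hence $J$ is
square integrable and $\dv J'=0$ in the interior of $K'$.

We first check that $J$ is tangent to the graph. Take a small box
$P\times I$ around a point of the graph, where $P$ is a disc and $I$ an
interval. Choose it so that $h(\overline P)$ lies in the interior of
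$I$ and $V$ meets the box exactly in $\{x_3\le h(x')\}$. Let
$\phi\in C_c^\infty(P)$, and let $\gamma\in C_c^\infty(I)$ equal one on
$h(\overline P)$. Then $\int_{h(x')}^\infty\gamma=c-h(x')$ for a
constant $c$. Testing $\dv j=0$ with $\phi(x')\gamma(x_3)$ gives
\[
0=\int\big[(c-h)J'\cdot\nabla\phi-J_3\phi\big]dx'
=\int\phi\,(J'\cdot\nabla h-J_3)\,dx',
\]
where we used $\int J'\cdot\nabla((c-h)\phi)\,dx'=0$. Thus
\begin{equation}\label{3.2}
J_3=J'\cdot\nabla h\quad\text{a.e.\ in }K'.
\end{equation}

Next we construct a cutoff at the outline of $K$. Fix a smooth
$\eta:\R\to[0,1]$ that vanishes on $(-\infty,1]$, equals one on
$[2,\infty)$, and has $|\eta'|\le2$. (Here, and for other functions of
one variable, the prime is a derivative.) Put
\[
\eta_\delta(x')=\eta\big(n_3(x',h(x'))/\delta\big)
\]
in the interior of $K'$, and $\eta_\delta=0$ elsewhere. This is a $C^2$
function with compact support in the interior of $K'$, and it tends to
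the indicator of that interior as $\delta\to0$. Let $\nabla_S$ and
$\Delta_S$ be the gradient and the Laplacian on $\partial K$. By
\eqref{3.2}, differentiation along $J'$ in the plane is differentiation
along $J$ on the surface. Therefore
\begin{equation}\label{3.3}
|j\cdot\nabla\eta_\delta|\le|j|\,g_\delta(x')\ \text{ a.e.\ in }S_K,
\qquad g_\delta=\frac2\delta\,|\nabla_Sn_3|\,1_{\{\delta<n_3<2\delta\}} .
\end{equation}
Let $T(s)=\min\{(s-\delta)_+,\delta\}$. Since $dx'=n_3\,dS$ on the
graph and $n_3\in C^2(\partial K)$,
\begin{equation}\label{3.4}
\int g_\delta^2\,dx'
\le\frac8\delta\int_{\partial K}\nabla_ST(n_3)\cdot\nabla_Sn_3\,dS
\le8\int_{\partial K}|\Delta_Sn_3|\,dS .
\end{equation}
The right side does not depend on $\delta$, while the set where
$g_\delta\neq0$ has area at most $2\delta|\partial K|$.

It remains to take account of the voids that lie above $K$. The claim
is local, so fix a point $y\in\R^3$. We may assume that the vertical
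line through $y$ meets $K$, since otherwise $S_K$ misses a neighborhood
of $y$. Choose $H>y_3$ so that $(y',H)$ belongs to $D$ and lies above
$K$. Let $K=K_0,K_1,\dots,K_m$ be the voids that meet this line between
$K$ and the height $H$, listed upward. By convexity, each of them meets
the line in a single segment. By compactness and local finiteness,
there are a disc $P$ around $y'$ and heights $t_0<\dots<t_{m+1}=H$ such
that
\[
K_i\cap(P\times\R)\subset P\times(t_i,t_{i+1})
\]
and no other void meets $P\times[t_0,H]$. Let $O=P\times(-\infty,H)$.

Let $W_i$ be the set of $x$ such that $x'$ is interior to $K_i'$ and
$x$ lies above the midpoint of the corresponding vertical chord of
$K_i$. Let $j_i$ equal $j$ outside $W_{i+1}\cup\dots\cup W_m$ and zero
in this union. Then a.e.\ in $O$,
\[
j_m=j,\qquad j_i1_{W_i}=j1_{S_{K_i}},\qquad j_{i-1}=j_i-j_i1_{W_i}.
\]
By downward induction, it suffices to prove that if $j_i$ is divergence
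free in $O$, then so is $j_i1_{W_i}$.

Let $\eta_\delta$ and $g_\delta$ be associated with $K_i$. The function
$\eta_\delta1_{W_i}$ is $C^2$ outside a compact subset of the interior
of $K_i$, and $j_i$ vanishes in that interior. Hence
\[
\dv(j_i\eta_\delta1_{W_i})=1_{S_{K_i}}\,j\cdot\nabla\eta_\delta
\quad\text{in }O.
\]
By \eqref{3.3} and \eqref{3.4}, the $L^1(O)$ norm of the right side is
at most $C\|j\|_{L^2(N_\delta)}$, where
\[
N_\delta=\{x\in P\times(t_0,H):g_\delta(x')\ne0\}
\]
and $C$ is independent of $\delta$. Since $|N_\delta|\to0$, this norm
tends to zero. Letting $\delta\to0$ completes the induction, and the
case $i=0$ is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3.1}]
Lemma \ref{L2.2} gives $R_\beta\le R_\infty$. So we must show that
$R_\infty(\xi)\le A$ whenever $A=\liminf_{\beta\to\infty}R_\beta(\xi)$
is finite. Let $j$ be given by Lemma \ref{L2.3}, and let $S$ be the
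union of the shadows, which are disjoint. By Proposition \ref{P3.2},
$j1_S$ is divergence free.

Let $f$ be the sum of $j1_{S_K}$ over the finitely many voids with
barycenter in $Q$. The periodization of $f$ is $j1_S$, and that of
$|f|$ is $|j|1_S$. So \eqref{2.2} gives $\E\int|f|<\infty$. An
integrable divergence free field on $\R^3$ has integral zero, as one
sees by testing with $x_i\gamma(x/L)$ for a cutoff $\gamma$ and letting
$L\to\infty$. Applying \eqref{2.2} again, we obtain
\begin{equation}\label{3.5}
\av{j1_S}=0 .
\end{equation}

We claim that $D\setminus(S\cup U)$ is almost surely a null set. It is
the disjoint union of the sets $M_K$ of those $x\in D\setminus S$ whose
upward ray first meets $V$ in $K$. If $x\in M_K$, then the whole
downward ray from $x$ is in $M_K$. Thus $|M_K|$ is zero or infinite.
By \eqref{2.2}, the expected sum of $|M_K|$ over the voids with
barycenter in $Q$ is at most one. This proves the claim.

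Consequently $k=j-j1_S$ equals $j1_U$. It belongs to $\J$, is
independent of $x_3$, and has mean $\xi$ by \eqref{3.5}. Hence
$R_\infty(\xi)\le\|k\|^2\le\|j\|^2\le A$. Statement (i) follows because
for $\vartheta=0$ the only admissible field is $k=0$. Statement (ii)
follows from \eqref{3.1}.
\end{proof}

\section{The Linear Law}

We now take $\Lambda=\Z^3$. Each cube $Q_z=z+[0,1]^3$ is a void with
probability $p\in(0,1)$, independently of the others. The remaining
cubes are called conducting. In this section, constants may depend on
$p$ but not on $\beta$ or $\xi$.

\begin{theorem}\label{T4.1}
{\rm (i)} For every $p\in(0,1)$ there is $c>0$ such that
$R_\beta(\xi)\ge c\beta\,\xi_3^2$ for all $\xi\in\R^3$ and $\beta\ge2$.

{\rm (ii)} There is $p_0>0$ such that for each $p\in(0,p_0)$ the medium
has linear magnetoresistance.
\end{theorem}

{\it Remark.} We have not tried to optimize $p_0$. Smallness of $p$ is
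used only to show that two kinds of percolation clusters have diameters
with finite second moments.
\smallskip

The exponent can be understood as follows. The dissipative part of the
conductivity $\rho^{-1}$ is one along the field and about $\beta^{-2}$
across it. So the potential should be nearly constant on each vertical
run of conducting cubes. It should change only in sheets of thickness
$1/\beta$ along the vertical lattice planes. A unit current confined to
such a sheet has density of order $\beta$ and dissipates power of order
$\beta$. Different sheets are joined by the Hall currents that circulate
around the voids. The next two lemmas turn this picture into test
fields for Lemma \ref{L2.1}.

\begin{lemma}\label{L4.2}
Let $a=e$ and $p\in(0,1)$, or let $a$ be any unit vector and $p<1/26$.
Then for $\beta\ge2$ the solution of \eqref{1.2} satisfies
\begin{equation}\label{4.1}
\big|\xi\cdot a-\beta^{-1}\,\overline E\cdot(e\times a)\big|
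\le C\beta^{-1/2}R_\beta(\xi)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We start with a locally Lipschitz function $w^0$ that depends only on
$x_3$ in each void cube, and for which $w^0-a\cdot x$ is stationary. If
$a=e$, take $w^0=x_3$. Otherwise $p<1/26$. A cube touches $26$ others,
so counting paths shows that the diameter of the component of $V$
containing a given point has an exponential tail. For $v\in\Z^3$, let
$b(v)$ be the barycenter of the component of $V$ containing $v$, and
let $b(v)=v$ if $v\in D$. Set $w^0(v)=a\cdot b(v)$ and interpolate
multilinearly in each cube. Then $w^0$ is constant on every void cube.

Each vertical stack of cubes splits into alternating runs of conducting
and void cubes, whose lengths have exponential tails. In each stack,
let $w^1$ be the continuous function of $x_3$ that equals $a\cdot c$ on
a conducting run with center $c$ and is affine on each void run. Then
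$w^1-a\cdot x$ is stationary. Moreover, inside $Q_z$,
\[
|w^0-a\cdot x|+|w^1-a\cdot x|+|\nabla w^0|+|\nabla w^1|\le M_z ,
\]
where $(M_z)$ is stationary and $\E M_0^2\le C$.

Let $\Gamma=(\Z\times\R)\cup(\R\times\Z)$ and
\[
\chi(x')=\big(1-\beta\dist(x',\Gamma)\big)_+,\qquad
w=\chi w^0+(1-\chi)w^1 .
\]
The jumps of $w^1$ lie over $\Gamma$, where $\chi=1$. So $w$ is locally
Lipschitz. Both $w-a\cdot x$ and $\nabla w$ are stationary and square
integrable, and therefore $\av{\nabla w}=a$. In a conducting cube,
$\nabla w^1=0$ and
\[
\nabla w=\chi\nabla w^0+(w^0-w^1)\nabla\chi .
\]
The set $\{\chi>0\}$ occupies at most the fraction $4/\beta$ of each
cube. Also $|\nabla\chi|\le\beta$ and $\partial_3\chi=0$. Hence
\begin{equation}\label{4.2}
\|1_D\partial_3w\|+\beta^{-1}\|1_D\nabla w\|\le C\beta^{-1/2}.
\end{equation}

In a void cube $Q_z$ we have $e\times\nabla w=e\times\nabla(w-w^0)$,
and $w-w^0$ vanishes on the four vertical faces. Therefore
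$1_{Q_z}\,e\times\nabla w$ is divergence free in $\R^3$ and has
integral zero. It follows that
\[
k=\beta^{-1}1_D\,e\times\nabla w
\]
belongs to $\J$ and has mean $\beta^{-1}e\times a$. Since
$e\times(e\times\nabla w)=(\partial_3w)e-\nabla w$, in $D$ we have
\[
\rho^Tk=\nabla w+\big(k-(\partial_3w)e\big).
\]
Now \eqref{4.1} follows from \eqref{2.3} and \eqref{4.2}.
\end{proof}

\begin{lemma}\label{L4.3}
Let $p$ be sufficiently small and $\beta\ge2$. Then every vector is the
mean of an element of $\J$, and the solution of \eqref{1.2} satisfies
\begin{equation}\label{4.3}
|\overline E|\le C\beta^{1/2}R_\beta(\xi)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $a=e_1,e_2,e_3$ we will construct $k\in\J$ with $\av k=a$ and
\begin{equation}\label{4.4}
\rho^Tk=\nabla\phi+r\ \text{ in }D,\qquad \|r\|^2\le C\beta ,
\end{equation}
where $\phi$ is stationary and $\|\phi\|+\|\nabla\phi\|<\infty$. Then
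\eqref{2.3} gives \eqref{4.3}. A quarter turn about $e$ preserves
$\rho$ and the law of $V$, so it is enough to treat $a=e_1$ and
$a=e_3$.

Fix $\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$. For $z\in\Z^3$, let
$\nu_z$ be the measure $\zeta(x_3-z_3)\,dx_2\,dx_3$ on the square
$z+\{0\}\times[0,1]^2$. Consider the graph on $\Z^3$ with the edges
$(z,z+e_1)$ and $(z,z+e_3)$. It is a union of copies of $\Z^2$, one in
each plane where $z_2$ is constant. We declare its edges open or closed
as follows.
\begin{itemize}
\item The vertical edge $(z,z+e_3)$ is open if $Q_z$ and $Q_{z+e_3}$
are both conducting, or if $Q_{z-e_1}$ and $Q_{z-e_1+e_3}$ are both
conducting.
\item The horizontal edge $(z,z+e_1)$ is open if $Q_z$ is a void and
the eight cubes around it at the same height are conducting.
\end{itemize}

{\it Step 1: currents along open edges.} For each open edge
$b=(z,\tilde z)$ we define bounded fields $k_b,r_b$ and a Lipschitz
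function $\phi_b$. They are supported within distance $4$ of $z$, the
field $k_b$ vanishes a.e.\ in $V$, and
\begin{equation}\label{4.5}
\dv k_b=\nu_z-\nu_{\tilde z},\qquad
\rho^Tk_b=\nabla\phi_b+r_b\ \text{ in }D,\qquad
\int|r_b|^2dx\le C\beta .
\end{equation}
By translation we may take $z=0$. Let $g(s)=(1-\beta s)_+$.

Suppose that $b$ is vertical and that $Q_0,Q_{e_3}$ are conducting. The
function $Z(t)=\int_{-\infty}^t(\zeta(s)-\zeta(s-1))\,ds$ is supported
in $(0,2)$. Put
\[
k_b=\big(g(x_1)Z'(x_3),\ 0,\ -g'(x_1)Z(x_3)\big)
\quad\text{for }x_1>0,\ 0<x_2<1,
\]
and $k_b=0$ elsewhere. The only contribution to the divergence comes
from the jump across $x_1=0$, and it equals $\nu_0-\nu_{e_3}$. The
horizontal part of $k_b$ is bounded by $C$ and the vertical part by
$C\beta$. So $|\rho^Tk_b|\le C\beta$, on a set of volume at most
$2/\beta$. Thus \eqref{4.5} holds with $\phi_b=0$ and $r_b=\rho^Tk_b$.
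If only the pair of cubes on the other side is conducting, we use the
mirror image of $k_b$, to which the same bounds apply.

Suppose that $b$ is horizontal. Put
\[
\psi=x_2\,\zeta(x_3)\,g\big(\dist(x',[0,1]^2)\big),\qquad
k_b=e\times\nabla\psi+1_{Q_0}\,\zeta(x_3)\,e_1 .
\]
The two terms of $k_b$ cancel in $Q_0$. The rest of its support lies in
the eight conducting neighbors and has volume at most $8/\beta$. The
first term is divergence free, and the second has divergence
$\nu_0-\nu_{e_1}$. Outside $Q_0$,
\[
\rho^Tk_b=\beta\nabla\psi+\big(k_b-\beta(\partial_3\psi)e\big),
\]
and the last bracket is bounded by $C\beta$. So \eqref{4.5} holds with
$\phi_b=\beta\psi$ and with $r_b$ equal to this bracket outside $Q_0$
and to zero in $Q_0$.

In both cases, integration by parts gives
\begin{equation}\label{4.6}
\int k_b\,dx=-\int x\,d(\nu_z-\nu_{\tilde z})=\tilde z-z .
\end{equation}

{\it Step 2: clusters of closed edges.} In each copy of $\Z^2$, join
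two adjacent plaquettes if their common edge is closed. We claim that
for small $p$, the diameter of the cluster of a given plaquette has an
exponential tail.

Let $L=\lceil p^{-3/2}\rceil$, and divide each vertical column of
plaquettes into blocks of $L$ consecutive ones. The blocks are indexed
by $\Z^2$. Call a block {\it good} if all $2L$ vertical edges on its
two sides are open and at least one of its $L-1$ interior horizontal
edges is open. Otherwise call it {\it bad}. A vertical edge is closed
with probability at most $4p^2$. Horizontal edges at different heights
are independent, and each is open with probability $p(1-p)^8$. So a
block is bad with probability at most
\[
q=8Lp^2+\big(1-p(1-p)^8\big)^{L-1},
\]
which tends to zero as $p\to0$. Distinct blocks whose indices are
congruent modulo $3$ depend on disjoint sets of cubes. Hence any $m$
distinct blocks are all bad with probability at most $q^{m/9}$.

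A path of joined plaquettes can enter a good block only at its top or
bottom, and cannot pass from one end to the other. If the path is
self-avoiding, it therefore never leaves a good block that it has
entered. So if the cluster of a plaquette reaches distance $(m+3)L$ in
the maximum norm, there is a self-avoiding nearest neighbor path of $m$
bad blocks that starts next to the block of this plaquette. This has
probability at most $4^mq^{m/9}$. The claim follows once $q<4^{-9}$.

{\it Step 3: a stationary flow.} Let $\ell(x)=a_1x_3-a_3x_1$. For a
plaquette $P$, let $\Psi(P)$ be the value of $\ell$ at the barycenter
of the cluster of $P$. By Step 2, the difference between $\Psi(P)$ and
the value of $\ell$ at the center of $P$ is stationary and square
integrable. For a horizontal edge $b$, let $\theta_b$ be the value of
$\Psi$ above $b$ minus the value below. For a vertical edge, let
$\theta_b$ be the value on the side of smaller $x_1$ minus the value on
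the other side.

The weights $\theta_b$ are stationary and square integrable, and they
vanish on closed edges. At each vertex the outgoing and incoming
weights have equal sums, since the differences telescope around the
vertex. Finally,
\[
\E\,\theta_{(0,e_1)}=a_1,\qquad \E\,\theta_{(0,e_3)}=a_3 .
\]
Summing over the open edges, define
\[
k=\sum_b\theta_bk_b,\qquad \phi=\sum_b\theta_b\phi_b,\qquad
r=\sum_b\theta_br_b .
\]
The supports of the terms have bounded overlap. So these functions and
$\nabla\phi$ are stationary and square integrable, and
$\|r\|^2\le C\beta$. By \eqref{4.5} and the balance at the vertices,
$\dv k=0$. Thus $k\in\J$ and \eqref{4.4} holds. By \eqref{2.2} and
\eqref{4.6}, $\av k=a_1e_1+a_3e_3=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4.1}]
(i) There is nothing to prove if $R_\beta(\xi)=\infty$. Otherwise
\eqref{4.1} with $a=e$ gives $\xi_3^2\le C\beta^{-1}R_\beta(\xi)$.

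(ii) Let $p<1/26$ be small enough for Lemma \ref{L4.3}. Then
$R_\beta(\xi)$ is finite. By Lemma \ref{L2.1} and \eqref{4.3},
\[
R_\beta(\xi)=\overline E\cdot\xi\le C\beta^{1/2}R_\beta(\xi)^{1/2}|\xi| ,
\]
which is the upper bound in \eqref{1.3}. For $\xi\ne0$, apply
\eqref{4.1} with $a=\xi/|\xi|$ and then \eqref{4.3}:
\[
|\xi|\le\beta^{-1}|\overline E|+C\beta^{-1/2}R_\beta(\xi)^{1/2}
\le C\beta^{-1/2}R_\beta(\xi)^{1/2}.
\]
This is the lower bound.
\end{proof}

\end{document}
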